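\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\F{\mathcal{F}}
\def\Pr{\mathbf{P}}

\begin{document}

\title{Monochromatic domination with any number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa_r(n)$ be the least block size with which $r$ blocks can cover all pairs of $n$ points. We prove, for every fixed $r$, that an $r$-edge-coloured complete graph on $n$ vertices has $O(\log(1/\epsilon))$ vertices with more than $\kappa_r(n)-\epsilon n$ neighbours in one colour. This answers a question of Kr\'al', Liu, Sereni, Whalen, and Yilma. We then show that a bounded set attains the exact optimum $\kappa_r(n)$ for every $n$ if and only if every optimal weighted covering by $r$ blocks has blocks of equal weight. This condition holds for infinitely many $r$, including $3\leq r\leq 7$. The results extend to complete uniform hypergraphs and to different targets for different colours.
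\end{abstract}

\section{Introduction}

In this paper we show that monochromatic domination in complete graphs is governed by covering designs, however many colours are used. We begin by fixing our terminology.

An \emph{$r$-colouring} of a graph gives each edge a colour from $[r]=\{1,\ldots,r\}$. For a set of vertices $S$ and a colour $c$, let $N_c(S)$ be the set of vertices joined to a member of $S$ by an edge of colour $c$. We say that $S$ \emph{$c$-dominates} the vertices of $S\cup N_c(S)$ and \emph{strongly $c$-dominates} those of $N_c(S)$. All logarithms are natural.

How many vertices of an $r$-coloured complete graph can a small set be guaranteed to dominate in one colour? The problem goes back to Erd\H os and Hajnal \cite{EH}, whose question about two colours was settled as follows.

\begin{theorem}[Erd\H os, Faudree, Gy\'arf\'as, and Schelp \cite{EFGS}]\label{THM:Two}
In every $2$-colouring of $K_n$, and for every $t\geq1$, some set of at most $t$ vertices dominates at least $(1-2^{-t})n$ vertices in one colour.
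\end{theorem}

With three colours the proportion no longer tends to $1$. In a construction of Kierstead (see \cite{EFGS}) the vertices are split into three equal classes and each colour is confined to two of them, so that it meets only $2n/3$ vertices. Erd\H os, Faudree, Gould, Gy\'arf\'as, Rousseau, and Schelp \cite{EFGGRS} proved that $22$ vertices always suffice to dominate $2n/3$, with no error term. Using flag algebras, Kr\'al', Liu, Sereni, Whalen, and Yilma \cite{KLSWY} lowered $22$ to $4$, and Baber and Talbot \cite{BT} lowered it to the optimal value $3$.

Much less was known for more colours. It is asked in \cite{EFGGRS} whether a small set can always dominate $3/5$ of a $4$-coloured complete graph. Baber and Talbot obtained $0.5711$ with four vertices, and raised the case $r\geq5$. The general problem is the following.

\begin{question}[Kr\'al', Liu, Sereni, Whalen, and Yilma \cite{KLSWY}]\label{Q:Main}
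Do constructions like Kierstead's give the correct bounds for every number of colours?
\end{question}

Such constructions come from covering designs. A \emph{covering} of a finite set is a list of subsets $B_1,\ldots,B_r$, called \emph{blocks}, such that every set of at most two points lies in a block. Let $\kappa_r(n)$ be the minimum of $\max_c|B_c|$ over all coverings of $n$ points by $r$ blocks. If we colour each edge of $K_n$ with the index of a block containing it then $N_c(S)\subseteq B_c$ for all $S$. So no set, however large, can be guaranteed to strongly dominate more than $\kappa_r(n)$ vertices.

In a \emph{weighted covering} the points carry positive weights with sum $1$. Let $\rho_r$ be the least possible weight of the heaviest block in a weighted covering by $r$ blocks. As we will see, $\rho_rn\leq\kappa_r(n)\leq\rho_rn+2^r$. These quantities have been studied by Mills \cite{Mills}, Todorov \cite{Todorov}, F\"uredi \cite{Furedi}, and Hall, Horsley, and Stinson \cite{HHS}. They are unknown in general, since they depend on the existence of projective planes.

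We call $r$ \emph{balanced} if, in every weighted covering by $r$ blocks of weight at most $\rho_r$, all the blocks have weight exactly $\rho_r$. For a given $r$ this can be decided by solving finitely many linear programs. The value $r=2$ is not balanced, since $\rho_2=1$ and one block may be empty. Our main result answers Question \ref{Q:Main}, and explains why an error term is needed for two colours but not for three.

\begin{theorem}\label{THM:Main}
Let $r\geq2$.
\begin{enumerate}[(i)]
\item For $0<\epsilon<1$ and $n\geq2$, every $r$-colouring of $K_n$ has a set of at most $2^{r+2}\lceil r+\log(1/\epsilon)\rceil$ vertices that strongly dominates more than $\kappa_r(n)-\epsilon n$ vertices in one colour.
\item If $r$ is balanced then there is $t=t(r)$ such that, for all $n\geq2$, every $r$-colouring of $K_n$ has a set of at most $t$ vertices that strongly dominates at least $\kappa_r(n)$ vertices in one colour.
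\item If $r$ is not balanced then, for all large $n$, there is an $r$-colouring of $K_n$ in which every set of at most $\log n/(3\log\log n)$ vertices dominates fewer than $\rho_rn$ vertices in each colour.
\end{enumerate}
\end{theorem}

Taking $\epsilon=1/n$ in (i) shows that $O(\log n)$ vertices attain the exact optimum $\kappa_r(n)$ for every $r$. By (ii) and (iii), boundedly many do so precisely when $r$ is balanced. None of this requires knowing the value of $\rho_r$. We verify the condition in the following cases.

\begin{corollary}\label{COR:Values}
Let $q$ be a prime power. Each value of $r$ below is balanced, so a bounded set always strongly dominates at least $\kappa_r(n)\geq\rho_rn$ vertices of an $r$-coloured $K_n$ in one colour.
\[
\begin{array}{c|ccccc}
r&3&4&5&q^2+q&q^2+q+1\\ \hline
\rho_r&2/3&3/5&5/9&1/q&(q+1)/(q^2+q+1)
\end{array}
\]
\end{corollary}

The conclusion is stronger than a bound of $\rho_rn$. For instance, Mills \cite{Mills} showed that $\kappa_7(n)=\lceil3n/7\rceil+1$ when $n\equiv2\pmod 7$, and the extra vertex is dominated too. We do not know whether every $r\geq3$ is balanced, and we do not determine the least possible $t(r)$; see Section \ref{SEC:Open}.

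We will prove Theorem \ref{THM:Main} for $k$-uniform hypergraphs, allowing each colour its own target (Theorem \ref{THM:General}). As in \cite{KLSWY} and \cite{BT} we classify vertices by sets of colours, but we need no flag algebras and no computation. Instead we sample the dominating set from distributions supplied by the minimax theorem. This idea is familiar from domination in tournaments, in the work of Alon, Brightwell, Kierstead, Kostochka, and Winkler \cite{ABKKW} and of Bousquet, Lochet, and Thomass\'e \cite{BLT}. Sampling leaves an error of $\epsilon n$, and the main step is to remove it by means of Lemmas \ref{LEM:Switch} and \ref{LEM:Few}.

\section{Proof of Theorem \ref{THM:Main}}

Fix $k,r\geq2$, and let $K_n^{(k)}$ be the complete $k$-uniform hypergraph on a set $V$ of $n\geq k$ vertices. Given an $r$-colouring of its edges, let $N_c(S)$ be the set of vertices $v$ that lie in an edge $e$ of colour $c$ with $e\setminus\{v\}\subseteq S$.

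A \emph{$k$-covering} is a list of blocks such that every set of at most $k$ points lies in a block. Weighted $k$-coverings are defined as before. Unless we say otherwise there are $r$ blocks. The \emph{type} of a point is the set of indices of the blocks containing it. A family of sets is \emph{$k$-wise intersecting} if any $k$ of its members, not necessarily distinct, have a common element. A list of blocks is a $k$-covering exactly when the types of the points form such a family.

After merging points of the same type, a weighted $k$-covering is just a probability distribution $(z_A)$ on a $k$-wise intersecting family of subsets of $[r]$. Its block weights are $\beta_c=\sum_{A\ni c}z_A$. There are finitely many families, so the minimum defining $\rho_r$ is attained. Replacing each type $A$ by at most $\lceil z_An\rceil$ points gives a $k$-covering of $n$ points with
\begin{equation}\label{EQN:Round}
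|B_c|\leq\beta_cn+2^r\qquad\text{for all }c.
\end{equation}
Hence $\kappa_r(n)\leq\rho_rn+2^r$, while uniform weights give $\kappa_r(n)\geq\rho_rn$.

We say that $\alpha\in(0,1]^r$ \emph{has slack} if some weighted $k$-covering has $\beta_c\leq\alpha_c$ for all $c$, with strict inequality for at least one $c$.

\begin{theorem}\label{THM:General}
Let $k,r\geq2$ and $\alpha\in(0,1]^r$.
\begin{enumerate}[(i)]
\item For $0<\epsilon<1$, every $r$-colouring of $K_n^{(k)}$ has sets of vertices $S$ and $X$, with $|S|\leq k^22^r\lceil r+\log(1/\epsilon)\rceil$ and $|X|<\epsilon n$, such that the sets $N_c(S)\cup X$ form a $k$-covering of $V$.
\item Suppose $\alpha$ has no slack, and let $d\geq0$ be an integer. There is $t=t(k,r,\alpha,d)$ such that every $r$-colouring of $K_n^{(k)}$ has a set $S$ of at most $t$ vertices for which either
\begin{enumerate}[(a)]
\item $|N_c(S)|>\alpha_cn+d$ for some colour $c$, or
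\item $N_1(S),\ldots,N_r(S)$ form a $k$-covering of $V$.
\end{enumerate}
In both cases $|N_c(S)|\geq\alpha_cn$ for some $c$.
\item Suppose $\alpha$ has slack. For all large $n$ there is an $r$-colouring of $K_n^{(k)}$ in which $|S\cup N_c(S)|<\alpha_cn$ for every colour $c$ and every set $S$ with $\binom{|S|}{k-1}\leq\log n/(3\log\log n)$.
\end{enumerate}
\end{theorem}

The last sentence of (ii) is immediate in case (a). In case (b) it follows by giving the vertices equal weights and using that $\alpha$ has no slack.

To deduce Theorem \ref{THM:Main} take $k=2$, $\alpha=(\rho_r,\ldots,\rho_r)$, and $d=2^r$. This $\alpha$ has no slack exactly when $r$ is balanced. Every covering of $V$ has a block of size at least $\kappa_r(n)$, and $\rho_rn+d\geq\kappa_r(n)$. So each part of Theorem \ref{THM:General} gives the corresponding part of Theorem \ref{THM:Main}.

\subsection{A random dominating set}\label{SEC:Random}

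Consider any $r$-colouring of $K_n^{(k)}$. It is convenient to colour tuples with repeated entries as well. Fix a set $U$ of $k$ vertices, and for every set $Y$ of at most $k$ vertices choose an edge $e(Y)$ with $Y\subseteq e(Y)\subseteq Y\cup U$. Let $\chi(v_1,\ldots,v_k)$ be the colour of $e(\{v_1,\ldots,v_k\})$. Then $\chi$ is a symmetric function on $V^k$. If $S$ contains $U$ and the entries of $\mathbf u\in V^{k-1}$, then every vertex $v$ lies in $N_c(S)$ for $c=\chi(\mathbf u,v)$.

For a set of colours $A\subseteq[r]$ define
\[
\delta(A)=\max_{\mu}\ \min_{v\in V}\ \Pr_{\mathbf u\sim\mu}[\chi(\mathbf u,v)\notin A],
\]
where $\mu$ ranges over the probability distributions on $V^{k-1}$. Let $\mu_A$ attain the maximum.

\begin{lemma}\label{LEM:Minimax}
If $A_1\cap\cdots\cap A_k=\emptyset$ then $\delta(A_1)+\cdots+\delta(A_k)\geq1$.
\end{lemma}

\begin{proof}
By the minimax theorem there are distributions $\nu_1,\ldots,\nu_k$ on $V$ such that
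\[
\Pr_{v\sim\nu_i}[\chi(\mathbf u,v)\notin A_i]\leq\delta(A_i)\qquad\text{for every }\mathbf u\in V^{k-1}.
\]
Choose $v_i\sim\nu_i$ independently. Conditioning on the vertices other than $v_i$, and using the symmetry of $\chi$, we see that $\chi(v_1,\ldots,v_k)\notin A_i$ with probability at most $\delta(A_i)$. Since the $A_i$ have no common element, at least one of these $k$ events always occurs.
\end{proof}

Let $s\geq\max\{k,r\}$ be an integer. For every $A\subseteq[r]$ draw $s$ samples from $\mu_A$, all $2^rs$ samples being independent. Let $S$ consist of $U$ and the entries of the samples, so that
\[
|S|\leq k+(k-1)2^rs\leq k2^rs.
\]
For a vertex $v$ let $T(v)$ be the set of colours $\chi(\mathbf u,v)$ as $\mathbf u$ runs over all the samples. Then $T(v)\neq\emptyset$, and $v\in N_c(S)$ for every $c\in T(v)$.

\begin{proof}[Proof of Theorem \ref{THM:General}(i)]
Take $s=k\lceil r+\log(1/\epsilon)\rceil$. The family $\F=\{A:\delta(A)<1/k\}$ contains $[r]$, and is $k$-wise intersecting by Lemma \ref{LEM:Minimax}. For $A\notin\F$, the samples from $\mu_A$ ensure that $\Pr[T(v)=A]\leq(1-1/k)^s$. So $X=\{v:T(v)\notin\F\}$ has expected size at most $2^re^{-s/k}n<\epsilon n$, and we may fix an outcome with $|X|<\epsilon n$. Given at most $k$ vertices, the sets $T(v)$ of those outside $X$ share a colour $c$. All the given vertices then lie in $N_c(S)\cup X$.
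\end{proof}

We cannot hope to make $X$ empty with $s$ bounded. However, if the samples leave many vertices with $T(v)=A$ although $\delta(A)$ is not small, then they must give many more vertices strictly more than $A$. To make this precise, for $A\subseteq[r]$ let
\[
x_A=\mathbf E\,|\{v:T(v)=A\}|\qquad\text{and}\qquad y_A=\sum_{B\supsetneq A}x_B.
\]

\begin{lemma}\label{LEM:Switch}
For every $A\subseteq[r]$ we have $(1-\delta(A))\,y_A\geq(s-r)\,\delta(A)\,x_A$.
\end{lemma}

\begin{proof}
Fix a vertex $v$. Let $\mathbf u_1,\ldots,\mathbf u_s$ be the samples drawn for $A$, let $c_i=\chi(\mathbf u_i,v)$, and put $p=\Pr[c_i\notin A]\geq\delta(A)$. Let $T_i$ be the set of colours that $v$ receives from the $2^rs-1$ samples other than $\mathbf u_i$. Note that $T_i$ is independent of $c_i$. Put $Q=\sum_{i=1}^s\Pr[T_i=A]$.

If $T_i\neq T(v)$ then the colour $c_i$ is supplied by only one sample, and this can happen for at most $r$ values of $i$. So whenever $T(v)=A$ there are at least $s-r$ values of $i$ with $T_i=A$ and $c_i\in A$. Taking expectations,
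\[
(s-r)\,\Pr[T(v)=A]\leq(1-p)Q.
\]
On the other hand, the $s$ events $\{T_i=A,\ c_i\notin A\}$ are disjoint, because $c_i\in T_j$ for $j\neq i$. Each of them implies $T(v)\supsetneq A$, so $\Pr[T(v)\supsetneq A]\geq pQ$. Therefore
\[
(1-\delta(A))\,\Pr[T(v)\supsetneq A]\geq(1-p)pQ\geq(s-r)\,\delta(A)\,\Pr[T(v)=A].
\]
Summing over $v$ gives the result.
\end{proof}

\subsection{Removing the error term}

Throughout this subsection we assume that $\alpha$ has no slack. This allows us to give every colour a weight bounded away from zero. For $w\in\mathbb R^r$ write $w(A)=\sum_{c\in A}w_c$, and let $\mathbf 1_A$ be the indicator vector of $A$.

\begin{lemma}\label{LEM:Weights}
There is an integer $W=W(k,r,\alpha)$ with the following property. For every $k$-wise intersecting family $\F$ of subsets of $[r]$ there is $w\in[1,W]^r$ such that $w(A)\geq w\cdot\alpha$ for all $A\in\F$.
\end{lemma}

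\begin{proof}
As there are finitely many families, it is enough to show for each $\F$ that the system
\[
w_c\geq1\quad(c\in[r]),\qquad(\mathbf 1_A-\alpha)\cdot w\geq0\quad(A\in\F)
\]
has a solution. If it does not, Farkas' lemma gives numbers $z_A\geq0$ and a non-zero vector $\sigma\geq0$ with $\sigma+\sum_{A\in\F}z_A(\mathbf 1_A-\alpha)=0$. The $z_A$ cannot all vanish, so we may scale them, together with $\sigma$, to have sum $1$. They then define a weighted $k$-covering with block weights $\alpha-\sigma$, which is impossible since $\alpha$ has no slack.
\end{proof}

Set
\[
C=2^rrW(d+1),\qquad s=r+2kC,\qquad t=k2^rs.
\]
For the rest of this subsection we fix a colouring that is a counterexample to Theorem \ref{THM:General}(ii) for this $t$, and apply the construction of Section \ref{SEC:Random} to it.

Neither (a) nor (b) holds for any outcome $S$. The failure of (a) gives
\begin{equation}\label{EQN:Load}
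\sum_{B\ni c}x_B\leq\alpha_cn+d\qquad\text{for every colour }c.
\end{equation}
If $\F$ is $k$-wise intersecting, the failure of (b) means that in every outcome some vertex has $T(v)\notin\F$. Hence
\begin{equation}\label{EQN:Outside}
\sum_{B\notin\F}x_B\geq1.
\end{equation}

\begin{lemma}\label{LEM:Few}
If $\F$ is $k$-wise intersecting and $A\in\F$ then $y_A\leq C\max_{B\notin\F}x_B$.
\end{lemma}

\begin{proof}
Take $w$ from Lemma \ref{LEM:Weights}, and let $b=\sum_{B\notin\F}x_B$. Since $\sum_Bx_B=n$, multiplying (\ref{EQN:Load}) by $w_c$ and summing over $c$ gives
\[
\sum_{B\subseteq[r]}x_B\,(w(B)-w\cdot\alpha)\leq rWd.
\]
The coefficient of $x_B$ is at least $1$ if $B\supsetneq A$, because then $w(B)\geq w(A)+1$. It is non-negative if $B\in\F$, and it is always at least $-rW$. So $y_A\leq rW(d+b)$, which by (\ref{EQN:Outside}) is at most $rW(d+1)b$. Finally $b\leq2^r\max_{B\notin\F}x_B$.
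\end{proof}

We now apply Lemma \ref{LEM:Few} to two different families, and find that the resulting bounds contradict Lemma \ref{LEM:Switch}.

\begin{proof}[Proof of Theorem \ref{THM:General}(ii)]
List the subsets of $[r]$ as $A_1,\ldots,A_{2^r}$ so that $x_{A_1}\geq x_{A_2}\geq\cdots$. Let $j$ be least such that $\{A_1,\ldots,A_j\}$ is not $k$-wise intersecting, and put $A=A_j$ and $m=x_A$. Applying (\ref{EQN:Outside}) to $\{A_1,\ldots,A_{j-1}\}$ shows that $m>0$. As $x_\emptyset=0$ we have $A\neq\emptyset$, so $\{A\}$ is $k$-wise intersecting.

Let $i$ be least such that $\{A_1,\ldots,A_i,A\}$ is not $k$-wise intersecting. Then $1\leq i<j$. Put $M=x_{A_i}$, so that $M\geq m$. Lemma \ref{LEM:Few}, applied to $\{A_1,\ldots,A_{j-1}\}$ and to $\{A_1,\ldots,A_{i-1},A\}$, gives
\begin{equation}\label{EQN:Two}
y_{A_l}\leq Cm\quad\text{for all }l\leq i,\qquad\text{and}\qquad y_A\leq CM.
\end{equation}
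For $l\leq i$ we have $x_{A_l}\geq M$. Since $s-r=2kC$, Lemma \ref{LEM:Switch} and (\ref{EQN:Two}) give
\[
\delta(A_l)\leq\frac{y_{A_l}}{2kC\,x_{A_l}}\leq\frac{m}{2kM}.
\]

The family $\{A_1,\ldots,A_i\}$ is $k$-wise intersecting but ceases to be so when $A$ is added. So there are $k-1$ of its members, not necessarily distinct, whose intersection is disjoint from $A$. By Lemma \ref{LEM:Minimax},
\[
1-\delta(A)\leq(k-1)\frac{m}{2kM}\leq\frac{m}{2M}\leq\frac12.
\]
Applying Lemma \ref{LEM:Switch} to $A$ itself, and using (\ref{EQN:Two}) again, we obtain
\[
kCm\leq2kC\,\delta(A)\,x_A\leq(1-\delta(A))\,y_A\leq\frac{m}{2M}\cdot CM=\frac{Cm}{2}.
\]
Since $m>0$ this is a contradiction, and so there is no counterexample.
\end{proof}

The case $d=0$ also identifies the extremal colourings. Suppose that $|N_c(S')|\leq\alpha_cn$ for all $c$ and all sets $S'$ of at most $t+k$ vertices. Then (b) holds for some $S$, and $|N_c(S)|=\alpha_cn$ for all $c$ because $\alpha$ has no slack. For an edge $e$ of colour $c$ we have $N_c(S)\cup e\subseteq N_c(S\cup e)$, which forces $e\subseteq N_c(S)$. So the colouring comes from a $k$-covering, just as Kierstead's does.

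\subsection{Coverings with slack}

When one block has room to spare, its colour can be scattered thinly over all the edges. This prevents a small set from dominating the whole of any other block.

\begin{proof}[Proof of Theorem \ref{THM:General}(iii)]
We may assume that some weighted $k$-covering has $\beta_c\leq\alpha_c$ for all $c$, and $\beta_1=\alpha_1-\sigma$ with $\sigma>0$. By (\ref{EQN:Round}), enlarging blocks if necessary, there is a $k$-covering of $V$ with
\[
|B_1|\leq(\alpha_1-\sigma)n+2^r\qquad\text{and}\qquad\alpha_cn\leq|B_c|\leq\alpha_cn+2^r\quad(c\neq1).
\]
Let $t$ be the largest integer for which $h=\binom{t}{k-1}$ is at most $\log n/(3\log\log n)$, and put $p=\sigma/(3h)$. For large $n$ we have $k\leq t\leq h$ and $p\geq1/\log n$, and so $p^h\geq n^{-1/3}$. Colour each edge with the index of a block containing it. Then recolour each edge with colour $1$, independently with probability $p$.

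It is enough to consider sets $S$ of exactly $t$ vertices. Fix such a set. Every $v\notin S$ lies in exactly $h$ edges contained in $S\cup\{v\}$, which we call the edges of $v$. Different vertices have disjoint sets of edges in this sense.

A vertex outside $S\cup B_1$ can lie in $N_1(S)$ only if one of its edges is recoloured, which has probability at most $hp=\sigma/3$. By Chernoff's bound, with probability $1-e^{-\Omega(n)}$ we have
\[
|S\cup N_1(S)|\leq t+|B_1|+2\sigma n/3<\alpha_1n.
\]
For $c\neq1$ we have $N_c(S)\subseteq B_c$, and a vertex of $B_c\setminus S$ is missed if all its edges are recoloured. The number of such vertices is binomial with mean at least $(\alpha_cn-t)n^{-1/3}$. With probability $1-e^{-\Omega(n^{2/3})}$ it exceeds $\sqrt n$, and then
\[
|S\cup N_c(S)|\leq t+|B_c|-\sqrt n<\alpha_cn.
\]
A union bound over the at most $rn^t=e^{O(\log^2n)}$ choices of $c$ and $S$ finishes the proof.
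\end{proof}

\subsection{Balanced values}

It remains to prove Corollary \ref{COR:Values}. The values of $\rho_r$ listed there are known \cite{Furedi,Mills,Todorov}, but we need the cases of equality, so we include the arguments. The first is a weighted form of Sch\"onheim's bound \cite{Schonheim}. For an integer $q\geq1$ write $g_j=1+q+\cdots+q^{j-1}$.

\begin{lemma}\label{LEM:Geometry}
If every block of a weighted $k$-covering, with any number of blocks, has weight at most $1/q$ and less than $1$, then the block weights sum to at least $g_k$.
\end{lemma}

\begin{proof}
We use induction on $k$, starting from the trivial case $k=1$. Let $k\geq2$, and take a point $v$ of weight $a>0$. We have $a<1$ because $v$ lies in a block. The blocks containing $v$ induce a $(k-1)$-covering of the other points. After rescaling, a block of original weight $b<1$ has weight $(b-a)/(1-a)<b\leq1/q$. By induction these weights sum to at least $g_{k-1}$. So $v$ lies in more than $qg_{k-1}$ blocks, that is, in at least $g_k$ blocks. The sum of the block weights is the weighted average of the number of blocks containing a point, so it is at least $g_k$.
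\end{proof}

\begin{corollary}\label{COR:Geometry}
Suppose that $r=g_{k+1}$ with $q\geq1$, or that $r=g_{k+1}-1$ with $q\geq2$. Then $(g_k/r,\ldots,g_k/r)$ has no slack. Consequently every $r$-colouring of $K_n^{(k)}$ has a set $S$, of size bounded in terms of $k$ and $r$, with $|N_c(S)|\geq g_kn/r$ for some $c$. The constant $g_k/r$ is best possible if $q$ is $1$ or a prime power.
\end{corollary}

\begin{proof}
In both cases $g_k/r$ is at most $1/q$ and less than $1$. By Lemma \ref{LEM:Geometry}, $r$ blocks of weight at most $g_k/r$ must all have weight exactly $g_k/r$, so Theorem \ref{THM:General}(ii) applies. The $k$-coverings showing sharpness are the hyperplanes of the projective space $PG(k,q)$, the hyperplanes of the affine space $AG(k,q)$, and for $q=1$ the $k$-subsets of a $(k+1)$-set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:Values}]
Corollary \ref{COR:Geometry} with $k=2$ deals with every case except $r=4$ and $r=5$. We abbreviate the type $\{1,4\}$ to $14$, and so on. The types $14,24,34,123$ with weights proportional to $1,1,1,2$ show that $\rho_4\leq3/5$. The types $12,13,145,234,235$ with weights proportional to $1,1,3,2,2$ show that $\rho_5\leq5/9$.

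Let $\gamma=3/5$ if $r=4$ and $\gamma=5/9$ if $r=5$, and take a weighted covering with all $\beta_c\leq\gamma$. It suffices to show that $\sum_c\beta_c\geq r\gamma$. No type is a singleton, since that would force a block of weight $1$. If the type $ab$ occurs then every type contains $a$ or $b$, so $z_{ab}\leq\beta_a+\beta_b-1\leq2\gamma-1$. Hence if exactly $l$ types of size two occur,
\[
\sum_c\beta_c\geq3-l(2\gamma-1).
\]
For $r=4$ we have $l\leq3$, and the sum is at least $12/5$ as required.

For $r=5$ the sum is at least $25/9$ provided $l\leq2$. Suppose that $l\geq3$. Up to symmetry either $12,13,23$ or $12,13,14$ occur. In the first case every type contains two of $1,2,3$, so $\beta_1+\beta_2+\beta_3\geq2>3\gamma$. In the second case every type contains $1$ or all of $2,3,4$. If $15$ does not occur this gives $2\beta_1+\beta_2+\beta_3+\beta_4\geq3>5\gamma$. If $15$ does occur then the only possible type without $1$ is $2345$, so $3\beta_1+\beta_2+\beta_3+\beta_4+\beta_5\geq4>7\gamma$. Each of these inequalities contradicts $\beta_c\leq\gamma$.
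\end{proof}

\section{Open problems}\label{SEC:Open}

Theorem \ref{THM:Main} reduces exact domination by bounded sets to a question purely about designs.

\begin{question}
Is every $r\geq3$ balanced?
\end{question}

A positive answer would imply that $\rho_r<\rho_{r-1}$ for all $r\geq3$, since otherwise an optimal covering could have an empty block. The first value that we have not checked is $r=8$. For unbalanced $r$ our bounds on the size of the dominating set differ by a factor of order $\log\log n$.

It would also be interesting to know how small $t(r)$ can be when $r$ is balanced. Our proof gives a very large constant, which grows at least exponentially with $r$. In the other direction, every weighted covering has $\sum_c\beta_c^2\geq1$, so $\rho_r\geq1/\sqrt r$. In a typical random colouring $t$ vertices dominate at most $tn/r+o(n)$ vertices in each colour, and hence $t(r)\geq\sqrt r$. Is $t(r)$ bounded by a polynomial in $r$? For $r=4$, Baber and Talbot \cite{BT} observed that at least four vertices are needed, and our method does not decide whether four are enough.

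\begin{thebibliography}{99}

\bibitem{ABKKW} N. Alon, G. Brightwell, H. A. Kierstead, A. V. Kostochka, and P. Winkler, Dominating sets in $k$-majority tournaments, \emph{J. Combin. Theory Ser. B} 96 (2006), 374--387.

\bibitem{BT} R. Baber and J. Talbot, A solution to the 2/3 conjecture, arXiv:1306.6202.

\bibitem{BLT} N. Bousquet, W. Lochet, and S. Thomass\'e, A proof of the Erd\H os--Sands--Sauer--Woodrow conjecture, \emph{J. Combin. Theory Ser. B} 137 (2019), 316--319.

\bibitem{EFGGRS} P. Erd\H os, R. J. Faudree, R. J. Gould, A. Gy\'arf\'as, C. Rousseau, and R. H. Schelp, Monochromatic coverings in colored complete graphs, \emph{Congr. Numer.} 71 (1990), 29--38.

\bibitem{EFGS} P. Erd\H os, R. J. Faudree, A. Gy\'arf\'as, and R. H. Schelp, Domination in colored complete graphs, \emph{J. Graph Theory} 13 (1989), 713--718.

\bibitem{EH} P. Erd\H os and A. Hajnal, Ramsey-type theorems, \emph{Discrete Appl. Math.} 25 (1989), 37--52.

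\bibitem{Furedi} Z. F\"uredi, Covering pairs by $q^2+q+1$ sets, \emph{J. Combin. Theory Ser. A} 54 (1990), 248--271.

\bibitem{HHS} J. Hall, D. Horsley, and D. R. Stinson, Bounds on data limits for all-to-all comparison from combinatorial designs, arXiv:2309.00213.

\bibitem{KLSWY} D. Kr\'al', C.-H. Liu, J.-S. Sereni, P. Whalen, and Z. B. Yilma, A new bound for the 2/3 conjecture, arXiv:1204.2519.

\bibitem{Mills} W. H. Mills, Covering designs I: coverings by a small number of blocks, \emph{Ars Combin.} 8 (1979), 199--315.

\bibitem{Schonheim} J. Sch\"onheim, On coverings, \emph{Pacific J. Math.} 14 (1964), 1405--1411.

\bibitem{Todorov} D. T. Todorov, Lower bounds for coverings of pairs by large blocks, \emph{Combinatorica} 9 (1989), 217--225.

\end{thebibliography}

\end{document}
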